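\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}[1]{\widehat{#1^\ast}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Recurrence of charged complete bifix decodings]
{A short proof that charged complete bifix decodings preserve (uniform) recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M05, 68Q70, 37B10}
\keywords{Bifix code, charged code, decoding, uniformly recurrent language, free profinite monoid}

\begin{abstract}
  Costa proved that recurrence and uniform recurrence of a language $F$ are preserved when
  $F$ is decoded by an $F$-charged rational complete bifix code. We give a short proof of both results.
  They follow from one statement about finite words, which is obtained by conjugating an idempotent
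  of the free profinite monoid inside its maximal subgroup.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a theorem on codes and symbolic dynamics whose hypothesis is expressed in the free profinite monoid.
Background on these subjects can be found in the books~\cite{BPR10} and~\cite{ACKP20b}, although we need very little of it.

Let $F\subseteq A^*$ be a uniformly recurrent language and let $Z$ be a rational complete bifix code.
The words of $F\cap Z^*$ can be read as words over the new alphabet $X=F\cap Z$, which is finite by a theorem of
Berstel et al.~\cite{BDPRR12}. The language so obtained need not be recurrent.
Berth\'e et al.~\cite{BDDLPRR15} proved that it is uniformly recurrent when $F$ is dendric.
Costa~\cite[Theorems 4.5 and 4.6]{Cos22} proved that uniform recurrence, and also recurrence, are preserved whenever
$Z$ is \emph{$F$-charged}, a condition introduced by Almeida, Costa, Kyriakoglou and Perrin~\cite{ACKP20a}.
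We give a new proof of these two theorems (Theorems~\ref{t:uniform} and~\ref{t:recurrent} below).
Their application in~\cite{Cos22} to eventual conjugacy is not discussed here.

The proof in~\cite{Cos22} compares Green's relations in two free profinite monoids, $\F A$ and~$\F X$.
It relies on the Margolis--Sapir--Weil embedding of $\F X$ in $\F A$, on Almeida's correspondence between uniformly recurrent
languages and $\mathcal J$-maximal infinite pseudowords, on the theory of $F$-complete bifix codes and of their
topological closures, and on the lifting of factorizations of pseudowords to convergent sequences.
We use none of these tools. We show directly that for each $u\in F$ there is a word $t\in F$ such that, whatever is written
before~$t$, some occurrence of $u$ in $t$ begins at a boundary between codewords (Proposition~\ref{p:key}).
Each theorem then follows by applying to $t$ the definition of (uniform) recurrence of~$F$.
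In the recurrent case, the argument also removes the assumption, made in~\cite{Cos22}, that $X$ is finite.

Two of our steps have precedents. Multiplying a pseudoword by an element of a maximal subgroup, so as to move it into
the closure of $Z^*$, is an idea from the proof of~\cite[Proposition 8.2]{Cos22}.
Applying uniform recurrence to one word that contains $u$ at every position modulo~$n$, which corresponds to $Z=A^n$,
is an argument found, for instance, in the work of Cassaigne and Kabor\'e on modulo-recurrent words~\cite[Section 4]{CK26}.
Among related results, Berth\'e et al.~\cite[Theorem 6.1]{BGNPP24} characterize by return words
the minimality of skew products of minimal subshifts with finite groups.
Maximal bifix decodings are also treated, in the setting of invertible $S$-adic systems, in the recent
preprint~\cite{ACG26}, of which we have seen only an excerpt.

\section{Recurrent languages and free profinite monoids}

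Throughout, $A$ is a finite alphabet and $\varepsilon$ is the empty word.
In a monoid $M$, we call $u$ a \emph{factor} of $w$ when $w\in MuM$.

\subsection{Recurrent languages}

A \emph{subshift language} over $A$ is a nonempty set $F\subseteq A^*$ that contains the factors of its elements, and in which
every word can be extended by a letter on the left and by a letter on the right.
Such a language is \emph{recurrent} if for all $v,u\in F$ there is a word $w$ with $vwu\in F$.
It is \emph{uniformly recurrent} if each $u\in F$ is a factor of all sufficiently long words of $F$.
The second property implies the first, as one sees by extending $v$ far enough to the right.
These definitions make sense over an infinite alphabet as well.

\subsection{Free profinite monoids}

The free profinite monoid $\F A$ is a compact metric monoid, whose elements are called \emph{pseudowords},
and in which $A^*$ is a dense submonoid. Every homomorphism $\eta$ from $A^*$ to a finite discrete monoid extends to a continuous
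homomorphism $\hat\eta$ defined on $\F A$. We write $\overline L$ for the closure in $\F A$ of a language $L$, and we use
the following basic property of the topology.

\begin{Thm}[{see~\cite[Theorem 3.6.1]{Alm94}}]\label{t:open}
  If $L\subseteq A^*$ is rational, then $\overline L$ is open and $\overline L\cap A^*=L$.
\end{Thm}

For a recurrent language $F$, let $J(F)$ be the set of $\mathcal J$-minimal elements of $\overline F$.
Explicitly, $e\in\overline F$ belongs to $J(F)$ when every element of $\overline F$ that has $e$ as a factor is itself a factor of $e$.
The next lemma is well known.

\begin{Lemma}\label{l:factor}
  If $F$ is recurrent, then every $u\in F$ is a factor of every $e\in J(F)$.
\end{Lemma}

\begin{proof}
  Write $e=\lim e_n$ with $e_n\in F$, and choose words $w_n$ with $uw_ne_n\in F$.
  If $w$ is an accumulation point of $(w_n)$, then $uwe\in\overline F$.
  By the minimality of $e$, the pseudoword $uwe$ is a factor of $e$, and hence so is $u$.
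\end{proof}

\section{Codes}

\subsection{Complete bifix codes}

A nonempty set $Z\subseteq A^+$ is a \emph{bifix code} if none of its elements is a proper prefix or a proper suffix of another.
A word then has at most one prefix in $Z$. Removing such prefixes one at a time, we see that $Z$ generates $Z^*$ freely and that
\begin{equation}\label{eq:prefix}
  v,\ vw\in Z^*\ \Longrightarrow\ w\in Z^*.
\end{equation}
The code $Z$ is \emph{complete} if both $wA^*$ and $A^*w$ meet $Z^*$, for every $w\in A^*$.

Let $Z$ be a rational complete bifix code. We denote by $\eta\colon A^*\to M$ the syntactic homomorphism of $Z^*$
and by $N$ the submonoid $\eta(Z^*)$. Thus $M$ is finite, $\eta$ is onto, and $Z^*=\eta^{-1}(N)$. Completeness says that
\begin{equation}\label{eq:complete}
  mM\cap N\neq\emptyset\quad\text{and}\quad Mm\cap N\neq\emptyset\qquad\text{for every }m\in M.
\end{equation}

\subsection{Charged codes}

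When $F$ is recurrent, $J(F)$ is a regular $\mathcal J$-class, so it contains maximal subgroups of $\F A$
(see~\cite[Exercise 5.25]{ACKP20b}). The rational complete bifix code $Z$ is called \emph{$F$-charged} if $\hat\eta$ maps
each of these groups onto a maximal subgroup of the minimum ideal of $M$.

Recall that if $f$ is an idempotent in the minimum ideal of $M$, then the maximal subgroup with identity $f$ is $fMf$.
Indeed, for $g\in fMf$ we have $f\in MgM$, whence $f\in (fMf)g(fMf)$; and in the finite monoid $fMf$ every factor of
the identity is invertible. So if $Z$ is $F$-charged, then there is a subgroup $K$ of $\F A$, with identity $e$, such that
\begin{equation}\label{eq:charged}
  e\in J(F)\qquad\text{and}\qquad \hat\eta(K)=\hat\eta(e)\,M\,\hat\eta(e).
\end{equation}
This is the only form in which we use the hypothesis.

\section{Decoding of languages}

Let $F\subseteq A^*$ be a subshift language, let $Z\subseteq A^+$ be a bifix code, and put $X=F\cap Z$.
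Since $F$ contains the factors of its elements, we have
\begin{equation*}
  F\cap Z^*=F\cap X^*.
\end{equation*}
This set, regarded as a language over the alphabet $X$, is the \emph{decoding} of $F$ by~$Z$.
The following are Theorems 4.5 and 4.6 of~\cite{Cos22}, stated here without the assumption that $X$ is finite.
They are proved in Section~\ref{sec:proofs}.

\begin{Thm}\label{t:uniform}
  Let $F$ be a uniformly recurrent language and let $Z$ be an $F$-charged rational complete bifix code.
  Then $X=F\cap Z$ is finite, and $F\cap X^*$ is uniformly recurrent over $X$.
\end{Thm}

\begin{Thm}\label{t:recurrent}
  Let $F$ be a recurrent language and let $Z$ be an $F$-charged rational complete bifix code.
  Then $F\cap X^*$ is recurrent over $X=F\cap Z$.
\end{Thm}

The difficulty is that a factor over $A$ need not be a factor over $X$, because its occurrences may all begin in the middle of a codeword.

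\begin{Example}\label{eg:parity}
  Let $A=\{a,b\}$, $Z=A^2$ and $u=ab$. If $F$ is the set of factors of the powers of $ab$, as in~\cite[Example 4.1]{Cos22}, then
  the words $(ba)^n$ belong to the decoding, and none of them has $u$ as a factor over $X$.
  The Fibonacci language, on the other hand, contains the word $t=abaab$, in which $u$ occurs at both an even and an odd position.
  Wherever $t$ is placed in a word of $Z^*$, one of these two occurrences begins at a boundary between codewords.
\end{Example}

\section{Occurrences at boundaries between codewords}

For a charged code, a word like the word $t$ of Example~\ref{eg:parity} always exists.

\begin{Prop}\label{p:key}
  Let $F\subseteq A^*$ be recurrent and let $Z$ be an $F$-charged rational complete bifix code.
  For each $u\in F$ there is $t\in F$ with the following property:
  for every $x\in A^*$, there is a factorization $t=pus$ such that $xp\in Z^*$.
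\end{Prop}

\begin{proof}
  For $x\in A^*$, let $P_x=\{p\in A^*\mid xp\in Z^*\}$. We seek a word of $F$ lying in all the languages $P_xuA^*$.
  These languages are rational, and there are finitely many of them, since $P_x$ depends only on $\eta(x)$.
  By Theorem~\ref{t:open}, the set
  \begin{equation*}
    U=\bigcap_{x\in A^*}\overline{P_xuA^*}
  \end{equation*}
  is open, and any $t\in F\cap U$ will do. Take $K$ and $e$ as in~\eqref{eq:charged}.
  Since $e\in\overline F$, it suffices to show that $e\in U$.

  By Lemma~\ref{l:factor}, we have $e=\alpha u\beta$ with $\alpha,\beta\in\F A$. Let $x\in A^*$.
  By~\eqref{eq:complete}, there are $r,\ell\in M$ such that $\hat\eta(xe)\,r$ and $\ell\,\hat\eta(e\alpha)$ belong to $N$.
  By~\eqref{eq:charged}, there is $k\in K$ with $\hat\eta(k)=\hat\eta(e)\,r\ell\,\hat\eta(e)$. Then
  \begin{equation*}
    \hat\eta(xk\alpha)=\hat\eta(xe)\,r\cdot\ell\,\hat\eta(e\alpha)\in N.
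  \end{equation*}
  As $\hat\eta$ is continuous, every word close enough to $k\alpha$ belongs to $P_x$, and so $k\alpha\in\overline{P_x}$.
  Writing $k^{-1}$ for the inverse of $k$ in $K$, we conclude that
  \begin{equation*}
    e=kek^{-1}=k\alpha\cdot u\cdot\beta k^{-1}\in\overline{P_x}\,u\,\F A\subseteq\overline{P_xuA^*}.\qedhere
  \end{equation*}
\end{proof}

\section{Proofs of Theorems~\ref{t:uniform} and~\ref{t:recurrent}}\label{sec:proofs}

Only finite words are involved from now on. Let $D=F\cap Z^*=F\cap X^*$.

\begin{proof}[Proof of Theorem~\ref{t:recurrent}]
  Let $v\in F$ and $u\in D$, and let $t$ be the word given for $u$ by Proposition~\ref{p:key}.
  As $F$ is recurrent, there is a word $y$ with $vyt\in F$. Factor $t=pus$ with $vyp\in Z^*$. Then
  \begin{equation*}
    v\cdot yp\cdot u\in D.
  \end{equation*}
  If $v\in D$, then $yp\in D$ by~\eqref{eq:prefix}, which is the recurrence condition over $X$.

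  It remains to note that $D$ is a subshift language over $X$. It is closed under taking factors over $X$, because $F$ is closed under taking factors over $A$.
  It contains a nonempty word $z$, as we see by taking above $u=\varepsilon$ and $v\neq\varepsilon$.
  Finally, the recurrence condition for the pairs $(z,u)$ and $(u,z)$ extends any $u\in D$ to the left and to the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
  By Theorem~\ref{t:recurrent}, $D$ is a subshift language over $X$.
  Let $u\in D$, let $t$ be given by Proposition~\ref{p:key}, and choose $n$ such that $t$ is a factor of every word of $F$ of length at least $n$.
  Let $w\in D$ have length at least $n$ over $A$, as is the case if it has length at least $n$ over $X$.
  Write $w=xty$, and factor $t=pus$ with $xp\in Z^*$, so that
  \begin{equation*}
    w=xp\cdot u\cdot sy.
  \end{equation*}
  Since $xpu$ and $w$ belong to $Z^*$, so does $sy$, by~\eqref{eq:prefix}.
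  The words $xp$ and $sy$ also belong to $F$, and therefore $w\in X^*uX^*$. Hence $D$ is uniformly recurrent over~$X$.

  Taking $u$ and $w$ in $X$, we see that no element of $X$ other than $u$ has length $n$ or more over $A$. Thus $X$ is finite.
\end{proof}

\end{document}
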